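\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[H\"older continuity of spectral measures]{A Short Proof of the H\"older Continuity of Spectral Measures for Multi-frequency Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the spectral measures of a multi-frequency Schr\"odinger operator with Diophantine frequency and small analytic potential are $\frac12$-H\"older continuous, uniformly in the phase. Subordinacy theory is replaced by an Agmon-type inequality, and the almost reducibility that is needed is proved from scratch. The H\"older constant is absolute.
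\end{abstract}
\maketitle

\section{\textbf{Introduction}}

This paper concerns the quasi-periodic operators
\begin{equation}\label{op}
(H_{\lambda V,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+\lambda V(\theta+n\alpha)u_n,\qquad u\in\ell^2(\Z),
\end{equation}
with potential $V:\T^d\to\R$, coupling $\lambda\in\R$, phase $\theta\in\T^d$ and frequency $\alpha\in\T^d$. The frequency is always Diophantine, written $\alpha\in{\rm DC}_d$: for some $\kappa>0$ and $\tau>d-1$,
\begin{equation}\label{dio}
\operatorname{dist}(\langle k,\alpha\rangle,\Z)>\kappa|k|^{-\tau},\qquad 0\ne k\in\Z^d.
\end{equation}

Let $\mu_\theta=\mu_\theta^{\delta_0}+\mu_\theta^{\delta_1}$ be the universal spectral measure of \eqref{op}. Averaging over $\theta$ gives, up to normalization, the integrated density of states (IDS). A modulus of continuity for each $\mu_\theta$ is therefore stronger than one for the IDS. For small analytic potentials the optimal modulus was found by Avila and Jitomirskaya \cite{aj} when $d=1$, and by Zhao \cite{z} for all $d$. Our purpose is to give an elementary proof of Zhao's theorem, in the following form.

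\begin{Theorem}\label{main}
Let $\alpha\in{\rm DC}_d$ and $V\in C^\omega(\T^d,\R)$. There is $\lambda_0=\lambda_0(\alpha,V)>0$ such that, whenever $|\lambda|<\lambda_0$,
$$
\mu_\theta(E-\epsilon,E+\epsilon)\le 5000\,\epsilon^{\frac12}
\qquad\text{for all } E\in\R,\ \epsilon>0,\ \theta\in\T^d.
$$
\end{Theorem}

\begin{Remark}
In \cite{z} the constant is allowed to depend on $\alpha$ and $\lambda V$. The exponent $\frac12$ is already optimal for $\lambda=0$, at $E=\pm2$. Our proof uses analyticity only through $\sum_k|\hat V(k)|(1+|k|)^{600(\tau+1)}<\infty$, so it also covers $C^r$ potentials with $r$ large, a case first treated in \cite{sw}. No numerical constant has been optimized.
\end{Remark}

Let us recall the earlier work. At positive Lyapunov exponent, the H\"older theory of the IDS goes back to Goldstein and Schlag \cite{gs}. For small potentials, Hadj Amor \cite{am} obtained the exponent $\frac12$ for the IDS from Eliasson's KAM scheme \cite{e}. A non-perturbative version for $d=1$ is in \cite{aj0}, and a finitely differentiable one is in \cite{ccyz}. Wang and You \cite{wy} have recently reached some nowhere differentiable potentials. For individual spectral measures, the result of \cite{aj} was extended to certain Liouville frequencies by Liu and Yuan \cite{ly}. Finer properties of these measures are studied in \cite{lyz,wz}.

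The proof in \cite{z} follows the route opened in \cite{aj}, which also underlies the upper bounds in \cite{lyz}. The measure is bounded by a half-line Weyl function, and the Weyl function is bounded, by the subordinacy theory of \cite{jl}, in terms of a Gram matrix of transfer matrices. Both eigenvalues of the Gram matrix are computed for a triangular model and then controlled under perturbation. The reduction to that model rests on a KAM step imported from \cite{lyzz,ccyz}, and on the absence of uniform hyperbolicity in the spectrum.

We use none of these results. Two observations make this possible.

First, the theorem follows from the pointwise bound $|\psi_n|\le C\epsilon^{1/4}$ for unit vectors $\psi$ with $\|(H-E)\psi\|\le\epsilon$. For a constant cocycle, such a bound is a consequence of Plancherel's theorem and Cauchy--Schwarz. It holds wherever the eigenvalues of the constant matrix lie, and it tolerates an error of size $\epsilon$ in the cocycle.

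Second, this argument accepts any continuous conjugacy with values in $GL(2,\C)$. Hence the KAM scheme need not preserve reality, the determinant or a strip of analyticity. Its effect on the conjugacy can be recorded in one almost monotone quantity, so past resonances never have to be traced.

Several ingredients are borrowed. Bounding spectral projections through quasimodes is standard in harmonic analysis; see for example \cite{bss}. Proposition \ref{agmon} is a discrete relative of Agmon's inequality \cite{ag}, and \eqref{res} is a resolvent bound of Henrici's type \cite{he}. The removal of resonances is due to Moser--P\"oschel \cite{mp} and Eliasson \cite{e}, and we carry it out with eigenprojections, as Chavaudret does \cite{ch}. Weighted Fourier algebras appear in KAM schemes in \cite{p,wy}, among other places. Finally, the balance \eqref{bal} between the conjugacy and the constant matrix is the counterpart of the estimate $|c_n|\|B_n\|_0^8\le C$ in \cite[Proposition 3.1]{z}, which has its roots in \cite{aj,ccyz}.

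Section 2 contains notation and three elementary facts. Section 3 derives almost reducibility from a single iteration step, and Section 4 proves Theorem \ref{main}. The iteration step is proved in full in the Appendix.

\section{\textbf{Preliminary}}

Vectors carry the Euclidean norm $|\cdot|$, matrices carry the operator norm, and $\|F\|_0=\sup_{\theta\in\T^d}\|F(\theta)\|$. We write $e_k(\theta)=e^{2\pi i\langle k,\theta\rangle}$ and $\omega_k=e_k(\alpha)$. With $\tau$ as in \eqref{dio}, put
$$
\sigma=\tau+1,\qquad s=600\sigma .
$$
For $0<t\le1$ and a scalar or matrix function $F=\sum_k\hat F(k)e_k$, define
$$
|F|_t=\sum_{k\in\Z^d}\|\hat F(k)\|\,(1+t^{1/\sigma}|k|)^s .
$$
The weight is submultiplicative in $k$, so $|\cdot|_t$ is a Banach algebra norm. It is translation invariant, is nondecreasing in $t$, and dominates $\|\cdot\|_0$.

\subsection{Spectral measures and quasimodes}

Let $H$ be a bounded self-adjoint operator on $\ell^2(\Z)$, and let $\Pi_J$ be its spectral projection on $J$. The spectral measure of $\delta_n$ is $\mu^{\delta_n}(J)=\|\Pi_J\delta_n\|_{\ell^2}^2$.

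\begin{Proposition}\label{quasi}
Let $J=(E-\epsilon,E+\epsilon)$ and suppose that $\mu^{\delta_n}(J)>0$. Then there is a unit vector $\psi$ with $\|(H-E)\psi\|_{\ell^2}\le\epsilon$ and $|\psi_n|^2=\mu^{\delta_n}(J)$.
\end{Proposition}

\begin{proof}
Take $\psi=\Pi_J\delta_n/\|\Pi_J\delta_n\|_{\ell^2}$. The first property is the spectral theorem. The second holds because $\langle\delta_n,\Pi_J\delta_n\rangle=\|\Pi_J\delta_n\|_{\ell^2}^2$.
\end{proof}

\subsection{Linear algebra and an Agmon-type inequality}

For a complex $2\times2$ matrix $A$, let $A^\circ=A-\frac12(\operatorname{tr}A)I$ be its traceless part. The map $A\mapsto A^\circ$ is linear, kills scalar matrices, and satisfies $\|A^\circ\|\le2\|A\|$.

\begin{Proposition}\label{lin}
Let $A$ have eigenvalues $a_1,a_2$.

\noindent{\rm(i)} If $\rho(z):=\min_i|z-a_i|>0$, then
\begin{equation}\label{res}
\|(z-A)^{-1}\|\le\rho(z)^{-1}+\|A^\circ\|\rho(z)^{-2}.
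\end{equation}
{\rm(ii)} Let $\|A\|\le7$ and $|\omega|=1$, and suppose that
$$
\Delta:=|\det A|\,|\omega-1|^2\,|\omega a_1-a_2|\,|\omega a_2-a_1|>0 .
$$
Then the map $X\mapsto\omega XA-AX$ on $2\times2$ matrices has an inverse of norm at most $C/\Delta$, where $C$ is absolute.
\end{Proposition}

\begin{proof}
Part (i) follows from the adjugate formula
$$
(z-A)^{-1}=\frac{\frac12(z-a_1)I+\frac12(z-a_2)I+A^\circ}{(z-a_1)(z-a_2)} .
$$
The map in (ii) has norm at most $14$, and its four eigenvalues are $\omega a_i-a_j$. Its determinant thus has modulus $\Delta$, and Cramer's rule applies.
\end{proof}

\begin{Proposition}\label{agmon}
Let $A$ be any complex $2\times2$ matrix, let $w\in\ell^2(\Z,\C^2)$, and put $h_n=w_{n+1}-Aw_n$. Then for every $\delta>0$,
$$
\sup_n|w_n|\le(2\delta)^{\frac12}\|w\|_{\ell^2}+2\delta^{-\frac12}\Big(1+\frac{\|A^\circ\|}{\delta}\Big)\|h\|_{\ell^2}.
$$
\end{Proposition}

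\begin{proof}
Let $m$ be normalized length on the unit circle. A disc of radius $r<1$ meets the circle in an arc of diameter at most $2r$, hence of length at most $\pi r$. So $m\{\rho\le r\}\le2r$ for all $r>0$, and
$$
\int_{\rho>\delta}\rho^{-2}\,dm\le\int_\delta^\infty 2r^{-3}\,m\{\rho\le r\}\,dr\le\frac4\delta .
$$
The Fourier series $\hat w(z)=\sum_nw_nz^{-n}$ satisfies $(z-A)\hat w=\hat h$. By \eqref{res},
$$
|w_n|\le\int|\hat w|\,dm\le\int_{\rho\le\delta}|\hat w|\,dm+\Big(1+\frac{\|A^\circ\|}{\delta}\Big)\int_{\rho>\delta}\frac{|\hat h|}{\rho}\,dm .
$$
Apply Cauchy--Schwarz and Plancherel's theorem to both integrals.
\end{proof}

\subsection{Cocycles and conjugacies}

The Schr\"odinger cocycle is
$$
S_E(\theta)=\begin{pmatrix}E-\lambda V(\theta)&-1\\1&0\end{pmatrix}.
$$
A \emph{conjugacy} is a continuous map $B:\T^d\to GL(2,\C)$. It transforms a cocycle $S$ into $B(\cdot+\alpha)^{-1}SB$. We measure it by its condition number
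$$
K(B)=\|B\|_0\|B^{-1}\|_0,
$$
which satisfies $K(BZ)\le K(B)K(Z)$.

\section{Quantitative almost reducibility}

The following is all the dynamical information we need.

\begin{Proposition}\label{red}
There is $\epsilon_*=\epsilon_*(\kappa,\tau)\in(0,1)$ with the following property. If $|\lambda V|_1\le\epsilon_*$, $|E|\le4$ and $0<\epsilon\le1$, then there are a conjugacy $B$ and a constant matrix $A$ such that
\begin{equation}\label{conj}
B(\cdot+\alpha)^{-1}S_EB=A+F,\qquad\|F\|_0\le\epsilon,
\end{equation}
and
\begin{equation}\label{bal}
K(B)^4\big(\|A^\circ\|+\epsilon\big)\le7 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $t_*$ be the threshold in Proposition \ref{step}. Put $t_{j+1}=t_j^{3/2}$, where $0<t_0\le t_*$ is so small that $\sum_{j\ge0}t_j\le\frac12$. Set $\epsilon_*=t_0^{300}$. We start from
$$
B_0=I,\qquad A_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad F_0=\begin{pmatrix}-\lambda V&0\\0&0\end{pmatrix},
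$$
for which $\|A_0\|\le5$, $\|A_0^\circ\|\le3$ and $\det A_0=1$. We claim that for every $j\ge0$ we can arrange $B_j(\cdot+\alpha)^{-1}S_EB_j=A_j+F_j$ with
\begin{gather*}
|F_j|_{t_j}\le t_j^{300},\qquad \|A_j\|\le5+\sum_{i=1}^jt_i,\qquad|\det A_j|\ge1-\sum_{i=1}^jt_i,\\
K(B_j)^4\big(\|A_j^\circ\|+t_j^{30}\big)\le4\prod_{i=1}^j(1+t_i).
\end{gather*}
This holds for $j=0$. If it holds for $j$, apply Proposition \ref{step} to $A_j+F_j$ with $t=t_{j+1}$, noting that $t^{2/3}=t_j$, $t^{200}=t_j^{300}$ and $t^{20}=t_j^{30}$. The claim for $j+1$ follows with $B_{j+1}=B_jZ$, $A_{j+1}=A_+$ and $F_{j+1}=F_+$.

Now let $j$ be the least index with $t_j^{300}\le\epsilon$, and take $(B,A,F)=(B_j,A_j,F_j)$. Then \eqref{conj} holds. If $j=0$, the left side of \eqref{bal} is at most $4$. If $j\ge1$, then $\epsilon<t_{j-1}^{300}=t_j^{200}\le t_j^{30}$, so it is at most $4e^{1/2}<7$.
\end{proof}

\section{Proof of Theorem \ref{main}}

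Since $V$ is analytic, $|V|_1<\infty$. Choose $\lambda_0>0$ with $\lambda_0|V|_1\le\epsilon_*$. Fix $|\lambda|<\lambda_0$ and $\theta\in\T^d$, and write $H=H_{\lambda V,\alpha,\theta}$. The theorem reduces to a pointwise bound for quasimodes.

\begin{Lemma}\label{key}
Let $|E|\le4$ and $0<\epsilon\le1$. If $\|\psi\|_{\ell^2}=1$ and $\|(H-E)\psi\|_{\ell^2}\le\epsilon$, then $|\psi_n|\le50\,\epsilon^{1/4}$ for all $n\in\Z$.
\end{Lemma}

\noindent\textbf{Proof of Theorem \ref{main}:}
As $\mu_\theta(\R)=2$, we may assume $\epsilon\le1$. As $\|H\|\le3$, we may then assume $|E|\le4$. Proposition \ref{quasi} and Lemma \ref{key} give $\mu_\theta^{\delta_n}(E-\epsilon,E+\epsilon)\le2500\,\epsilon^{1/2}$ for every $n$. Add the cases $n=0$ and $n=1$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{key}:}
Take $B,A,F$ from Proposition \ref{red} and put $K=K(B)$. After multiplying $B$ by a scalar, we have $\|B^{-1}\|_0=1$ and $\|B\|_0=K$. Let $g=(H-E)\psi$ and $\theta_n=\theta+n\alpha$. Then
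$$
\binom{\psi_{n+1}}{\psi_n}=S_E(\theta_n)\binom{\psi_n}{\psi_{n-1}}+\binom{g_n}{0}.
$$
By \eqref{conj}, the sequence $w_n=B(\theta_n)^{-1}\binom{\psi_n}{\psi_{n-1}}$ satisfies
$$
h_n:=w_{n+1}-Aw_n=F(\theta_n)w_n+B(\theta_{n+1})^{-1}\binom{g_n}{0}.
$$
Thus $\|w\|_{\ell^2}\le\sqrt2$ and $\|h\|_{\ell^2}\le(\sqrt2+1)\epsilon\le3\epsilon$. Proposition \ref{agmon} with $\delta=\epsilon^{1/2}K^{-2}$ gives
$$
|\psi_n|\le K|w_n|\le\epsilon^{\frac14}\big(2+6K^2\epsilon^{\frac12}+6K^4\|A^\circ\|\big).
$$
Since $6K^2\epsilon^{1/2}\le3+3K^4\epsilon$, \eqref{bal} bounds the bracket by $5+6\cdot7<50$. \qed

\section{Appendix}

It remains to prove the iteration step used in Section 3.

\begin{Proposition}\label{step}
There is $t_*=t_*(\kappa,\tau)\in(0,1)$ such that the following holds for $0<t\le t_*$. Let $A$ be a constant complex $2\times2$ matrix and $F$ a matrix function, with
$$
\|A\|\le6,\qquad|\det A|\ge\tfrac12,\qquad|F|_{t^{2/3}}\le t^{200}.
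$$
Then there are a conjugacy $Z$ and a constant matrix $A_+$ such that $Z(\cdot+\alpha)^{-1}(A+F)Z=A_++F_+$, where
\begin{gather}
|F_+|_t\le t^{300},\label{s1}\\
\|A_+\|\le\|A\|+t,\qquad|\det A_+|\ge|\det A|-t,\label{s2}\\
K(Z)^4\big(\|A_+^\circ\|+t^{30}\big)\le(1+t)\big(\|A^\circ\|+t^{20}\big).\label{s3}
\end{gather}
\end{Proposition}

\begin{proof}
The constants in $\lesssim$ and $O(\cdot)$ depend only on $\tau$, and $t$ is small in terms of $\kappa$ and $\tau$. The eigenvalues $a_1,a_2$ of $A$ satisfy $\frac1{12}\le|a_i|\le6$. Let $N=t^{-1/\sigma}$, so that $N^{-\tau}=Nt$. By \eqref{dio},
\begin{equation}\label{small}
|\omega_k-1|\ge4\kappa(2N)^{-\tau}\ge t\qquad\text{for }0<|k|\le2N .
\end{equation}
Write $F=G+R$, where $G$ consists of the Fourier modes with $|k|\le N$. For $|k|>N$ we have $1+|k|/N\le2N^{-1/3}(1+|k|/N^{2/3})$. Since $N^{-s/3}=t^{200}$, it follows that
$$
|G|_t\le t^{200},\qquad|R|_t\le2^st^{200}|F|_{t^{2/3}}\lesssim t^{400}.
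$$
Call $k\ne0$ \emph{resonant} for a matrix with eigenvalues $b_1,b_2$ if $|\omega_kb_1-b_2|<t^{30}$ or $|\omega_kb_2-b_1|<t^{30}$.

\medskip
\noindent\textbf{STEP 1: Removing the resonance.}
We choose a conjugacy $Q$ and denote by $\tilde A,\tilde G,\tilde R$ the images of $A,G,R$ under $X\mapsto Q(\cdot+\alpha)^{-1}XQ$.

\smallskip
\noindent\textbf{Non-resonant case:} no $k$ with $0<|k|\le N$ is resonant for $A$. Take $Q=I$.

\smallskip
\noindent\textbf{Resonant case:} after relabeling the eigenvalues, $|\omega_ka_1-a_2|<t^{30}$ for some $k$ with $0<|k|\le N$. By \eqref{small}, $|a_1-a_2|\ge t/12-t^{30}$. So the eigenprojections $P_1=(A-a_2)/(a_1-a_2)$ and $P_2=I-P_1$ have norm $O(t^{-1})$. Take
$$
Q=P_1+e_kP_2,\qquad Q^{-1}=P_1+e_{-k}P_2 .
$$
Since $|e_{\pm k}|_t\le2^s$, we have $|Q^{\pm1}|_t\lesssim t^{-1}$. Moreover,
\begin{equation}\label{scalar}
\tilde A=a_1P_1+\omega_{-k}a_2P_2=a_1I+(\omega_{-k}a_2-a_1)P_2=a_1I+O(t^{29}).
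\end{equation}
The eigenvalues of $\tilde A$ have modulus at least $\frac1{12}$ and differ by less than $t^{30}$. By \eqref{small} and $t/12-t^{30}\ge t^{30}$, no $l$ with $0<|l|\le2N$ is resonant for $\tilde A$. All modes of $\tilde G$ satisfy $|l|\le2N$, because each block $P_iGP_j$ is multiplied by a constant times $1$, $e_k$ or $e_{-k}$.

\smallskip
In both cases $\tilde A$ is constant, every nonzero mode $l$ of $\tilde G$ has $|l|\le2N$ and is not resonant for $\tilde A$, and
\begin{equation}\label{both}
\begin{gathered}
\|\tilde A\|\le\|A\|+O(t^{29}),\qquad|\det\tilde A|=|\det A|,\\
|\tilde G|_t\lesssim t^{198},\qquad|\tilde R|_t\lesssim t^{398}.
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{STEP 2: The homological equation.}
Let $G_0$ be the mean of $\tilde G$. We solve
$$
Y(\cdot+\alpha)\tilde A-\tilde AY=\tilde G-G_0
$$
mode by mode. For each nonzero mode $l$ of $\tilde G$, Proposition \ref{lin}(ii) applies to $\tilde A$ and $\omega=\omega_l$, with $\Delta\ge\frac12\,t^2\,t^{30}\,t^{30}$. Setting the other coefficients of $Y$ equal to zero, we get
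$$
|Y|_t\lesssim t^{-62}|\tilde G|_t\lesssim t^{136}.
$$
In particular $I+Y$ is invertible, with $|(I+Y)^{-1}|_t\le2$. Put
$$
Z=Q(I+Y),\qquad A_+=\tilde A+G_0 .
$$
Expanding $(\tilde A+\tilde G+\tilde R)(I+Y)-(I+Y(\cdot+\alpha))A_+$ and using the equation for $Y$, we find
$$
F_+=(I+Y(\cdot+\alpha))^{-1}\big(\tilde R(I+Y)+\tilde GY-Y(\cdot+\alpha)G_0\big).
$$
Hence $|F_+|_t\lesssim t^{398}+t^{198+136}$, which gives \eqref{s1}. Estimate \eqref{s2} follows from \eqref{both} and $\|G_0\|\lesssim t^{198}$.

\medskip
\noindent\textbf{STEP 3: Proof of \eqref{s3}.}
In the non-resonant case,
$$
K(Z)^4=1+O(t^{136})\le1+t,\qquad
\|A_+^\circ\|+t^{30}\le\|A^\circ\|+O(t^{30})\le\|A^\circ\|+t^{20}.
$$
In the resonant case $K(Z)\lesssim t^{-2}$, while $\|A_+^\circ\|\lesssim t^{29}$ by \eqref{scalar}. The left side of \eqref{s3} is then $O(t^{-8+29})$, which is at most $t^{20}$.
\end{proof}

\end{document}
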